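# The cyclic Jacobi method need not converge

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has long been open whether Jacobi's method for real symmetric matrices, with the standard angles $|\theta|\le\pi/4$, converges under every cyclic pivot ordering. We show that it does not. For every even $n\ge12$ it fails under the round-robin (Brent–Luk) ordering, on a positive definite matrix for which every rotation is uniquely determined. Restricting the angles restores convergence, and the critical restriction has order exactly $(\log n)/n$. We also improve the worst-case number of sweeps for the row-cyclic ordering from $2^{O(n^2)}$ to $2^{O(n)}$.

## 1. Introduction

For a real symmetric $n\times n$ matrix $A$, put $\operatorname{off}(A)^2=\sum_{i<j}a_{ij}^2$. The *Jacobi step* at $\{i,j\}$ conjugates $A$ by the rotation in the $(i,j)$ plane with
$$\tan2\theta=\frac{2a_{ij}}{a_{ii}-a_{jj}},\qquad|\theta|\le\frac\pi4,\tag{1}$$
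where $\theta=0$ if $a_{ij}=0$. The step annihilates the pivot $a_{ij}$, adds $a_{ij}\tan\theta$ to $a_{ii}$, and lowers $\operatorname{off}^2$ by $a_{ij}^2$. A step with $a_{ii}=a_{jj}$ is a *tie*. When there is no tie, $\theta$ is the unique angle in $[-\pi/4,\pi/4]$ that annihilates the pivot.

A *cyclic ordering* repeats a fixed list of all pairs, and one pass through the list is a *sweep*. The method *converges* if $\operatorname{off}\to0$.

> **Problem.** Does the Jacobi method converge for every cyclic ordering and every symmetric matrix?

The standard parallel ordering is the *round-robin* ordering [3], which is used in current GPU solvers [5]. For even $n$ its indices are $\mathbb Z_{n-1}\cup\{\infty\}$. Round $t$ consists of the disjoint pairs $\{\infty,t\}$ and $\{t-j,t+j\}$, $1\le j<n/2$.

### Previous results

- Forsythe and Henrici [6] proved convergence for the row- and column-cyclic orderings. This was extended to larger classes of orderings in [7, 8, 12, 14]. These include round-robin for odd $n$, where $\infty$ is absent.
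- Mascarenhas [13] proved that the diagonal converges under every ordering.
- Begović Kovač and Hari [1] answered the Problem affirmatively for $n=4$. They also showed that a *single* sweep can make arbitrarily little progress [2].
- Henrici [9] and Brodlie and Powell [4] proved convergence for every cyclic ordering when the angle is clipped to $[-\phi,\phi]$, with $\phi>0$ small enough in terms of $n$. We call this the *$\phi$-restricted method*.
- For the row-cyclic ordering, Henrici and Zimmermann [10] showed that a sweep multiplies $\operatorname{off}^2$ by at most $1-2^{-(n-1)(n-2)/2}$. The bounds in [8] also have the form $1-2^{-\Theta(n^2)}$.

Non-convergent runs of variants of the method are classical [6, 7, 3]. To my knowledge, these either use larger angles or rotate when (1) reads $0/0$. They did not settle the Problem. Brodlie and Powell [4] state it as open and report a failure caused by rounding, and it is still treated as open in [1].

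### New results

**Theorem 1.** *Let $n\ge12$ be even and $0<\delta<1$. There is a positive definite $n\times n$ matrix $A$ whose round-robin Jacobi iterates $A^{(k)}$ satisfy*
$$\operatorname{off}(A^{(k)})>(1-\delta)\operatorname{off}(A)>0\qquad\text{for all }k.$$
*No tie occurs, and every angle has $|\theta|<41^\circ$. For every odd $n\ge11$ the same holds for some cyclic ordering.*

Since there are no ties, the result does not depend on any convention in (1), and each iterate is continuous in the input near $A$. So for every $T$, a nonempty open set of matrices stagnates for $T$ sweeps. Applying the one-sided Jacobi SVD method, without sorting, to $A^{1/2}$ shows that it can fail too.

**Theorem 2.** *For all sufficiently large even $n$, the $\phi$-restricted round-robin method*

(a) *fails to converge for some matrix if $\phi\ge7(\log n)/n$;*

(b) *converges for every matrix if $0<\phi\le(\log n)/(5n)$.*

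**Theorem 3.** *For $0<\varepsilon\le1/2$, the row-cyclic method reduces $\operatorname{off}$ by a factor $\varepsilon$ within $O\big((3+2\sqrt2)^n\log(1/\varepsilon)\big)$ sweeps. The implied constant is absolute.*

All statements concern exact arithmetic. I do not claim that the non-convergent matrices have positive measure, and the orders $5\le n\le10$ remain undecided.

### Method

The starting point is an idea of Hudson and Pei [11] from quantum stochastic calculus. They evaluate an ordered product of plane rotations over all pairs by expanding it over lattice paths, and they find that angles of order $1/n$ accumulate to a nontrivial operator. A Jacobi sweep is such a product. We use this viewpoint, but no theorem from [11].

We first draw the ordering as a lattice (§2). We then find rotations that carry a nonzero matrix past every pivot (§3). As in the classical degenerate examples, every step of that orbit is a tie, so the algorithm would not follow it. One extra index, the *pump*, perturbs the diagonal for ever by decaying amounts. Isolating an extremal lattice path shows that the pump breaks every tie (§4). The implicit function theorem then gives a true run (§5).

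## 2. Orderings as lattices

### Schedules

Let $\Phi\subset\mathbb R/2\ell\mathbb Z$ be a finite set of indices, distinct modulo $\ell$. The schedule $\mathcal S(\Phi,\ell)$ on $\Phi\cup\{\infty\}$ performs the following steps at each real time $t$:

- $\{x,y\}$, if $x\ne y$ and $x+y\equiv2t\pmod{2\ell}$;
- $\{x,\infty\}$, if $x\equiv t\pmod\ell$.

Simultaneous steps are disjoint, and a sweep takes time $\ell$. The round-robin ordering of order $n$ is the case where $\ell=n-1$ and $\Phi$ is the set of even residues. We also allow schedules without $\infty$, and these need no condition modulo $\ell$.

The next lemma is a form of the equivalence of orderings in [7, 12, 14].

**Lemma 4.** *Let $f$ be an increasing bijection of $\mathbb R$ with $f(x+\ell)=f(x)+\ell'$. The steps of $\mathcal S(\Phi,\ell)$ and $\mathcal S(f(\Phi),\ell')$ can be matched so that each index takes part in its steps in the same order. Without $\infty$, the condition $f(x+2\ell)=f(x)+2\ell'$ suffices.*

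*Proof.* A step is an unordered pair of real lifts $x,y$ of indices, modulo $(x,y)\sim(x+2\ell,y-2\ell)$. It occurs at time $(x+y)/2$. Match it with $(f(x),f(y))$. For fixed $x$, both schedules order the steps by $y$. A step involving $\infty$ has $y=x+2j\ell$ and time $t=x+j\ell$, and its match has time $f(t)$. ∎

Disjoint steps commute and leave each other's $2\times2$ pivot blocks unchanged. Hence, after finitely many steps, a run of either schedule becomes a run of the other with the same pivot blocks. Up to a common shift, matched times differ by at most two sweeps, because $f(x)/\ell'-x/\ell$ has oscillation at most $2$.

### The ring

Let $M$ be odd and $N=M+1$. Consider round-robin of order $N$, with finite indices the even residues modulo $2M$. Put
$$g(t)=\operatorname{dist}(t,2M\mathbb Z).$$
We arrange the indices on *sites* $0,\dots,M$, read modulo $N$. Before round $t$, put $\infty$ on site $0$ and index $x$ on site $\max\{g(t-1-x),g(t-x)\}$.

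Call the pair of sites $(k,k+1)$ *gate $k$*. In round $t$, index $x$ is in gate $g(t-x)$. So round $t$ acts exactly on the gates $k\equiv t\pmod2$. The two indices in an *interior* gate, $1\le k\le M-1$, then exchange sites. Those in an *end* gate, $k\in\{0,M\}$, stay where they are.

For $|\alpha|<1$ write
$$\Theta(\alpha)=\begin{pmatrix}\alpha&\rho\\\rho&-\alpha\end{pmatrix},\qquad\rho=\sqrt{1-\alpha^2}.$$
At an interior gate, $\Theta(\alpha)$ is a rotation with $|\sin\theta|=|\alpha|$ followed by the exchange. At an end gate it is a rotation with $\cos\theta=|\alpha|$ followed by a change of sign of one coordinate. Such sign changes only alter the signs of later entries and angles.

Call $(\alpha_k)_{k\in\mathbb Z_N}$ *admissible* if $\alpha_k^2<\frac12$ at interior gates and $\frac12<\alpha_k^2<1$ at end gates. All the corresponding angles then have $|\theta|<\pi/4$. Let $\theta_{\max}$ be the largest $|\theta|$, and put
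$$L_t=\bigoplus_{k\equiv t\ (2)}\Theta(\alpha_k).$$
An entry of $L_{t-1}\cdots L_s$ is a sum over lattice paths that move to an adjacent gate in each round. A path collects the factor $\rho_k$ when it goes straight through gate $k$, and $\pm\alpha_k$ when it turns there.

### The pump

Add the index $*=-\frac12$ to the schedule, and call the original $N$ indices the *core*. Just before round $t$, the pump $*$ meets first $\infty$ if $M\mid t$, and then, in all cases, the index $2t$.

In terms of sites, let $j_t$ be the site of gate $g(t)$ that is not in gate $g(t-1)$. Let $j'_t$ be the other site of gate $g(t)$. The schedule is:
$$\text{step }\{j_t,*\};\quad\text{then, if }M\mid t,\text{ step }\{j'_t,*\};\quad\text{then round }t.\tag{2}$$
It has period $P=2M$.

Let $i_t$ be the site of gate $g(t)$ that is not in gate $g(t+1)$. For admissible parameters,
$$L_t(i_t,j_t)\ne0.\tag{3}$$
Indeed, if $M\nmid t$ this entry is $\rho_{g(t)}$. If $M\mid t$ it is $\pm\alpha_{g(t)}$, and $g(t)$ is an end gate.

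**Lemma 5.** *For every even $n\ge N+2$, schedule (2) is equivalent, as in Lemma 4, to the restriction of the round-robin ordering of order $n$ to $N+1$ of its indices.*

*Proof.* Let $m=n-1\ge M+2$. Choose $f$ with $f(x+M)=f(x)+m$, with $f(x)=x$ on $[0,M-1]$, and with $f(-\frac12)=-2$. This is possible because $f(-1)=M-1-m\le-3$. Since $m-M$ is even, $f$ maps even integers to even integers. So it maps all finite indices of (2) to even residues modulo $2m$. ∎

## 3. A matrix that avoids every pivot

For $|z|=1$ define
$$T_k(z)=\frac1{\rho_k}\begin{pmatrix}\bar z&-\alpha_k\\-\alpha_k&z\end{pmatrix},\qquad H(z)=T_{N/2-1}(z)\cdots T_0(z).$$
Up to normalisation, the $T_k$ are Szegő transfer matrices [15]. Call $(\alpha_k)$ *closed* if $\alpha_{N-1-k}=-\alpha_k$ for all $k$ and $H(z_0)$ is real for some $z_0\ne\pm1$ on the unit circle.

**Lemma 6.** *For closed parameters there are $\beta>0$ and real symmetric matrices $B_t=B_{t+2}$ such that $B_{t+1}=L_tB_tL_t$ and, for all $k\in\mathbb Z_N$,*
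$$B_t(k,k)=B_t(k,k+1)=0,\qquad B_t(k,k+2)=\frac{(-1)^{k+t}\beta}{\rho_k\rho_{k+1}}.\tag{4}$$

*Proof.* Let $z\in\{1,z_0\}$. Since $T_{N-1-k}=\overline{T_k}^{\,-1}$, we have $T_{N-1}\cdots T_0=\overline H^{-1}H=I$. Hence $\Pi_k=T_{k-1}\cdots T_0$ depends only on $k$ modulo $N$.

Let $\psi_t(k)$ be $z^t$ times the first row of $\Pi_k$ if $k\equiv t\pmod2$, and $z^t$ times the second row otherwise. For $k\equiv t$, the identity $\Pi_{k+1}=T_k\Pi_k$ rearranges to
$$\psi_{t+1}(k)=\alpha_k\psi_t(k)+\rho_k\psi_t(k+1),\qquad\psi_{t+1}(k+1)=\rho_k\psi_t(k)-\alpha_k\psi_t(k+1).$$
Thus $\psi_{t+1}=L_t\psi_t$. With $J=\operatorname{diag}(1,-1)$, set
$$G^z_t(j,k)=\operatorname{Re}\,\psi_t(j)J\psi_t(k)^*.$$
This matrix is real, symmetric and 2-periodic in $t$, and $G^z_{t+1}=L_tG^z_tL_t$.

From $T_kJT_k^*=J$ we get $\Pi_jJ\Pi_k^*=T_{j-1}\cdots T_kJ$ for $j\ge k$. So the entries of $G^z_t$ at $(k,k)$, $(k+1,k)$ and $(k+2,k)$ are $(-1)^{k+t}$ times, respectively,
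$$1,\qquad-\frac{\alpha_k}{\rho_k},\qquad\frac{\operatorname{Re}z^2+\alpha_k\alpha_{k+1}}{\rho_k\rho_{k+1}}.$$
Take $B_t=G^1_t-G^{z_0}_t$ and $\beta=1-\operatorname{Re}z_0^2$. ∎

**Example A.** Let $N=10$, $z=z_0=e^{i\pi/6}$ and
$$(\alpha_0,\dots,\alpha_9)=\tfrac1{\sqrt7}\,(2,-1,0,1,0,0,-1,0,1,-2).$$
The second row of $\rho_0\cdots\rho_4H(z)$ is
$$\Big(-\tfrac1{\sqrt7}\big(2z^4-z^2+z^{-2}-\tfrac27\big),\quad z^5-\tfrac17\big(2z^3+z-2z^{-1}\big)\Big).$$
Both entries are real, since $(2-1-1)\frac{\sqrt3}2=0$ and $\frac12-\frac17(2+\frac12+1)=0$. The first row consists of their conjugates in reverse order. So the parameters are closed. They are also admissible, with $\theta_{\max}=\arcsin\sqrt{3/7}<41^\circ$.

**Example B.** Let $N\equiv6\pmod{12}$ be large, $h=N/6-1$ and $z_0=e^{i\pi/3}$. Put
$$\kappa_0=\log N,\qquad\kappa_1=\dots=\kappa_h=-\frac{\log N}h.$$
For $0\le k<N/2$, set $\alpha_{3j}=\tanh\kappa_j$ and $\alpha_k=0$ if $3\nmid k$. Extend by $\alpha_{N-1-k}=-\alpha_k$.

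Let $D=\operatorname{diag}(e^{-i\pi/6},e^{i\pi/6})$ and $E(\kappa)=\exp\left(\begin{smallmatrix}0&-\kappa\\-\kappa&0\end{smallmatrix}\right)$. Then
$$T_{3j+2}T_{3j+1}T_{3j}=D^5E(\kappa_j)D=-D^{-1}E(\kappa_j)D.$$
Since $\sum\kappa_j=0$, we get $H(z_0)=\pm I$. The end angles are $\arcsin(1/\cosh\log N)=O(1/N)$, and the interior angles are at most $(\log N)/h$. So the parameters are closed and admissible, with $\theta_{\max}\le(6+o(1))(\log N)/N$.

## 4. The pump breaks every tie

Fix admissible closed parameters with $N\ge6$, and let $\xi\ne0$. We perturb $B_t\oplus(1/\xi)$, whose last index is the pump. Write $\mathbf u_j$ for the unit vector at site $j$.

Suppose a small vector $e\in\mathbb R^N$ couples the pump to the core. By (1), the step $\{j,*\}$ has angle $-\xi e(j)$ to first order. To first order it fixes the core block and the pump's diagonal entry, and it acts on $e$ by
$$e\longmapsto e-e(j)\mathbf u_j+\xi\,e(j)B_t\mathbf u_j.\tag{5}$$

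Given $e_0$, define $e_{t+1}$ from $e_t$ by following (2): apply (5) at $j_t$, then at $j'_t$ if $M\mid t$, then multiply by $L_t$. Let $p_t$ and $p'_t$ be the values of $e(j)$ in these two applications, with $p'_t=0$ if $M\nmid t$. Let $W$ be the linear map $e_0\mapsto e_P$. All these quantities are polynomial in $\xi$.

**Lemma 7.** *For small $|\xi|$ we have $\|W\|<1$.*

*Proof.* By continuity it suffices to take $\xi=0$. Then (5) is an orthogonal projection. If $\|We_0\|=\|e_0\|$, all the pivots in the first period vanish. So $e_{t+1}=L_te_t$ during that period, and
$$e_t(t+1)=0\quad(0\le t<M),\qquad e_t(2M-t)=0\quad(M\le t<2M).\tag{6}$$

We claim that $e_t$ and $e_{t+1}$ vanish on gate $k$ whenever $k\equiv t\pmod 2$ and $0\le k\le t\le2M-2-k$. Use downward induction on $k$.

- We have $e_t(k+1)=0$. This is (6) if $t=k$, and otherwise it is the case $(k+1,t-1)$.
- We have $e_{t+1}(k+1)=0$. This is (6) if $t=2M-2-k$, and otherwise it is the case $(k+1,t+1)$.

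Since $\rho_k\ne0$, these two facts force $e_t(k)=e_{t+1}(k)=0$, which proves the claim. At $t=M-1$ the gates in the claim cover all sites. So $e_{M-1}=0$, and hence $e_0=0$. ∎

**Lemma 8.** *If $e_0=\mathbf u_0$, then as polynomials in $\xi$ we have $\deg p_t=t$ and $\deg p'_t<t$, where $\deg0=-\infty$.*

*Proof.* We show by induction that $e_t=\xi^tv_t+(\text{lower powers})$, with $v_t(j_t)\ne0$ and $v_t(j'_t)=0$. This holds for $t=0$.

Assume it for $t$. Then $\deg p_t=t$. The first pump step leaves $e(j'_t)$ unchanged, because $B_t(j'_t,j_t)=0$. So $\deg p'_t<t$, and a second pump step affects only powers up to $\xi^t$. Therefore
$$v_{t+1}=v_t(j_t)L_tB_t\mathbf u_{j_t}=v_t(j_t)B_{t+1}L_t\mathbf u_{j_t}.$$
The vector $L_t\mathbf u_{j_t}$ is supported on $\{i_t,j'_{t+1}\}$, and $i_t,j'_{t+1},j_{t+1}$ are consecutive sites. By (3) and (4), $v_{t+1}(j'_{t+1})=0$ and
$$v_{t+1}(j_{t+1})=v_t(j_t)\,B_{t+1}(j_{t+1},i_t)\,L_t(i_t,j_t)\ne0.\qquad∎$$

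Let $S_t$ be the entrywise square of $L_t$, which is a stochastic matrix. When $\|W\|<1$, define
$$q_t=p_t^2\,\mathbf u_{j_t}+(p'_t)^2\,\mathbf u_{j'_t},\qquad d_t=\xi\sum_{s>t}S_t\cdots S_{s-1}q_s.$$
Then $(d_t)$ is the unique sequence tending to zero that satisfies
$$d_t=S_t(d_{t+1}+\xi q_{t+1}).\tag{7}$$
In §5 it will be the leading term of the core diagonal. Write $\Delta_kd=d(k)-d(k+1)$.

**Lemma 9.** *There are $\xi\ne0$ with $\|W\|<1$ and $e_0\in\mathbb R^N$ such that $\Delta_kd_t\ne0$ for all $t\ge0$ and all $k\equiv t\pmod2$.*

*Proof.* Each $\Delta_kd_t$ is a quadratic form in $e_0$. It suffices to show that, for fixed $k\equiv t_0$, the form $\Delta_kd_{t_0}$ is identically zero for only finitely many $\xi$. We then choose a small $\xi$ outside a countable set, and $e_0$ outside a countable union of null sets.

*Step 1: a polynomial equation for $\xi$.* The matrix $S_t$ is invertible. The block of its inverse at a gate with parameter $\alpha$ is
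$$\frac1{\alpha^2-\rho^2}\begin{pmatrix}\alpha^2&-\rho^2\\-\rho^2&\alpha^2\end{pmatrix}.$$
So $S_t^{-1}$ has the same zero pattern as $L_t$. Put $V(t,s)=S_{t-1}^{-1}\cdots S_s^{-1}$. By (7),
$$d_t=V(t,t_0)d_{t_0}-\xi\sum_{t_0<s\le t}V(t,s)q_s.$$

Let $\sum_{i=0}^Nc_ix^i$, with $c_N=1$, be the characteristic polynomial of $V(t_0+P,t_0)$. Put $\tau=t_0+NP$. The Cayley–Hamilton theorem eliminates $d_{t_0}$ and gives
$$\sum_{i=0}^Nc_i\,\Delta_kd_{t_0+iP}=-\xi\sum_{t_0<s\le\tau}\gamma_s(q_s).$$
Here the linear functionals $\gamma_s$ are independent of $\xi$ and $e_0$, and $\gamma_s=\Delta_kV(\tau,s)$ for $s>\tau-P$.

Suppose $\Delta_kd_{t_0}$ vanishes for all $e_0$. Then so does the left side, since $d_{t_0+iP}(e_0)=d_{t_0}(W^ie_0)$. Taking $e_0=\mathbf u_0$, we see that $\xi$ is a root of the polynomial
$$R(\xi)=\sum_{t_0<s\le\tau}\gamma_s(q_s).$$

*Step 2: $R$ is not the zero polynomial.* Let $s>\tau-P$ and let $j$ be a site of gate $g(s)$. Then $\gamma_s(\mathbf u_j)$ is a sum over lattice paths from gate $g(s)$ in round $s$ to gate $k$ in round $\tau$. It vanishes unless
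$$\operatorname{dist}(g(s),k)\le\tau-s,$$
with distance taken in $\mathbb Z_N$. Let $\sigma$ be the largest $s\le\tau$ satisfying this inequality, and put $u=\tau-\sigma$. Then $u\le N/2<P$, and the terms of $R$ with $s>\sigma$ vanish.

We claim that $\gamma_\sigma(\mathbf u_{j_\sigma})\ne0$. If $u=0$, it equals $\pm1$. Suppose $u>0$. Since $\operatorname{dist}(g(s),k)\equiv\tau-s\pmod2$, the maximality of $\sigma$ gives
$$\operatorname{dist}(g(\sigma),k)=u,\qquad\operatorname{dist}(g(\sigma+1),k)=u+1\le N/2.$$
So exactly one path contributes, namely the one that heads straight for $k$. It leaves gate $g(\sigma)$ on the side away from $g(\sigma+1)$, that is, through site $i_\sigma$. Its first factor $S_\sigma^{-1}(i_\sigma,j_\sigma)$ is nonzero by (3). Apart from a final sign, its other factors are off-diagonal entries of the blocks above, and these are nonzero. This proves the claim.

By Lemma 8, the term $p_\sigma^2\,\gamma_\sigma(\mathbf u_{j_\sigma})$ has degree $2\sigma$ and all other terms of $R$ have smaller degree. So $R\ne0$. ∎

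## 5. Non-convergence

**Proposition 10.** *Take admissible closed parameters with $N\ge6$ and $N\equiv2\pmod4$. For every even $n\ge N+2$ and $0<\delta<1$, there is a positive definite $n\times n$ matrix whose round-robin run has no ties, has $|\theta|<\theta_{\max}+\delta$ at every step, and keeps $\operatorname{off}$ above $1-\delta$ times its nonzero initial value.*

*Proof.* Fix $\xi$ and $e_0$ from Lemma 9. We use a Lyapunov–Perron argument.

*Step 1: the equations.* Let $\mathcal P_t$ be the composition of the one or two true Jacobi steps involving the pump that precede round $t$ in (2). Since $1/\xi\ne0$, this map is analytic near $B_t\oplus(1/\xi)$, and it fixes that matrix.

For $\omega_t=(\omega_{t,k})_{k\equiv t}$, let $\Omega_t$ be the skew matrix with block $\left(\begin{smallmatrix}0&\omega_{t,k}\\-\omega_{t,k}&0\end{smallmatrix}\right)$ on each gate $k\equiv t$. Put $\widehat L_t=e^{\Omega_t}L_t\oplus1$. Let $\pi_t$ extract the entries $(k,k+1)$ with $k\equiv t$. We seek symmetric matrices $A_t=(B_t\oplus1/\xi)+X_t$ and vectors $\omega_t$ such that
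$$A_{t+1}-\widehat L_t\,\mathcal P_t(A_t)\,\widehat L_t^T=0\quad(t\ge0),\qquad\pi_t(A_{t+1})=0\quad(t\ge1).\tag{8}$$

For $0<r<1$, give sequences the norm $\sup_tr^{-t}\|x_t\|$. The left sides of (8) are analytic in $(X_t,X_{t+1},\omega_t)$, periodic in $t$, and zero at the origin. So they define an analytic map $F$ near $0$ between the resulting Banach spaces, with $F(0)=0$.

*Step 2: for suitable $r$, the derivative $DF(0)$ has a bounded right inverse.* We use a standard fact about a $P$-periodic linear recursion $x_{t+1}=\mathcal M_tx_t+h_t$, $t\ge0$, with free initial value. If its period matrix has no eigenvalue of modulus $r^P$, then it has a solution that depends linearly and boundedly on $h$ in this norm. To obtain it, sum forwards on the spectral subspace inside the circle of radius $r^P$, and backwards from infinity on the subspace outside it.

The linearised equations split into three parts. The pump's diagonal entry has period matrix $1$. The coupling vector has period matrix $W$. For the core block $C_t$, with given right sides $Y_t$ and $y_t$, we must solve
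$$C_{t+1}=L_tC_tL_t+K_t\omega_t+Y_t\quad(t\ge0),\qquad\pi_t(C_{t+1})=y_t\quad(t\ge1),\tag{9}$$
where $K_t\omega_t=\Omega_tB_{t+1}-B_{t+1}\Omega_t$.

By (4), $K_t\omega_t$ vanishes on the $2\times2$ gate blocks of round $t$. In particular its diagonal is zero. Put $\lambda_t(C)=\pi_t(L_tCL_t)$. Given the first equation in (9), the second is equivalent to
$$\lambda_{t+1}(C_{t+1})=y_{t+1}-\pi_{t+1}(Y_{t+1})\qquad(t\ge0).\tag{10}$$
Again by (4), for $k\equiv t$,
$$(K_t\omega_t)(k+1,k+2)=\frac\beta{\rho_{k+1}}\Big(\frac{\omega_{t,k}}{\rho_k}+\frac{\omega_{t,k+2}}{\rho_{k+2}}\Big).$$
The corresponding component of $\lambda_{t+1}(K_t\omega_t)$ is this number times $\rho_{k+1}^2-\alpha_{k+1}^2\ne0$. The map $(x_k)\mapsto(x_k+x_{k+2})$ is invertible on a cycle of odd length $N/2$. Hence $\lambda_{t+1}K_t$ is invertible.

So (10) determines $\omega_t$ linearly from $C_t,Y_t,Y_{t+1},y_{t+1}$, with periodic coefficients. Substituting this into (9) leaves an unconstrained periodic recursion for $C_t$. Choose $r$ with $\|W\|<r^P<1$ such that $r^P$ is not the modulus of an eigenvalue of its period matrix. The standard fact now gives a bounded right inverse $\mathcal R$ of $DF(0)$.

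*Step 3: a curve of solutions.* Let $v$ be the sequence with coupling vectors $e_t$ and all other components zero. It has finite norm, and $DF(0)v=0$. Apply the analytic implicit function theorem to $F(\varepsilon v+\mathcal Ry)=0$, whose derivative in $y$ at the origin is the identity. We obtain an analytic curve of solutions of (8),
$$(X,\omega)=\varepsilon v+O(\varepsilon^2).$$

*Step 4: there are no ties.* The core diagonal of $\mathcal P_t(A_t)$ has the form $\varepsilon^2\tilde d_t+O(\varepsilon^3)$, with $\tilde d_t=O(r^t)$. A pump step with pivot $\varepsilon p+O(\varepsilon^2)$ changes its core diagonal entry by $-\xi\varepsilon^2p^2+O(\varepsilon^3)$. So the core diagonal of $A_t$ is $\varepsilon^2(\tilde d_t+\xi q_t)+O(\varepsilon^3)$.

For $t\ge1$, the blocks of $A_{t+1}$ on the gates of round $t$ are diagonal. Taking diagonals in $\mathcal P_t(A_t)=\widehat L_t^TA_{t+1}\widehat L_t$ therefore gives
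$$\tilde d_t=S_t(\tilde d_{t+1}+\xi q_{t+1}).$$
By uniqueness in (7), $\tilde d_t=d_t$ for $t\ge1$.

By Lemma 9, at every gate of every round $t\ge1$, the difference of the two incoming diagonal entries is a nonzero analytic function of $\varepsilon$. These functions are defined on a common interval, and together they have only countably many zeros. Choose a small $\varepsilon$ that avoids them all.

*Step 5: conclusion.* The blocks of $e^{\Omega_t}L_t$ have the form $\Theta(\alpha_k+O(\varepsilon^2))$, uniformly in $t$. So their angles satisfy $|\theta|\le\theta_{\max}+O(\varepsilon^2)<\pi/4$. For $t\ge1$ they annihilate their pivots and there are no ties, so they are exactly the angles (1). The pump steps also have no ties, and their angles are $O(\varepsilon)$.

Thus $(A_t)_{t\ge1}$ is a true run of schedule (2). Each $B_t$ has zero diagonal and the same Frobenius norm as $B_0\ne0$. So $\operatorname{off}(A_t)=\operatorname{off}(B_0)+O(\varepsilon)$ uniformly in $t$, with $\operatorname{off}(B_0)>0$.

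By Lemma 5, this gives a run on $N+1$ indices of the round-robin ordering of order $n$, starting at the beginning of a sweep. Give the remaining indices zero off-diagonal entries and distinct diagonal entries larger than $\|A_1\|$. Every step involving them has angle zero and is not a tie. Finally, adding a multiple of the identity makes the matrix positive definite and changes no angle. ∎

**Proof of Theorem 1.** For even $n$, apply Proposition 10 to Example A, decreasing $\delta$ if necessary. For odd $n\ge11$, take the example of order $n+1$ and delete one of its decoupled indices. ∎

**Proof of Theorem 2(a).** Apply Proposition 10 to Example B, with the largest $N\le n-2$ satisfying $N\equiv6\pmod{12}$. For large $n$ and small $\delta$, all angles are below $7(\log n)/n$. So the restriction never takes effect. ∎

## 6. Convergence

The remaining proofs read the lattice sideways, from one site to the next. Suppose vectors satisfy $x'=\alpha x+\rho y$ and $y'=\rho x-\alpha y$, with $|\alpha|\le\sin\phi$. Then $y=(x'-\alpha x)/\rho$ and $y'=(x-\alpha x')/\rho$. Hence
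$$\|y\|^2+\|y'\|^2\le\Lambda^2\big(\|x\|^2+\|x'\|^2\big),\qquad\Lambda=\frac{1+\sin\phi}{\cos\phi}.\tag{11}$$

**Proof of Theorem 3.** The row-cyclic ordering is the schedule without $\infty$ with $\ell=1$ and indices $-2^{-i}$, $1\le i\le n$. By Lemma 4, at a cost of $O(1)$ sweeps we may replace it by the schedule with $\ell=n$ on the even residues modulo $2n$.

As in §2, this schedule acts on sites $1,\dots,n$, now with interior gates only, and a sweep has $n$ rounds. Let $A_t$ be the matrix in site coordinates before round $t$, and let $y_k(t)=(A_t(j,k))_{1\le j<k}$.

For $t\equiv k\pmod2$, round $t$ acts orthogonally within rows $1,\dots,k-1$, and by some $\Theta(\alpha)$ on columns $k,k+1$. So (11), with $\Lambda=1+\sqrt2$, gives
$$\|y_{k+1}(t)\|^2+\|y_{k+1}(t+1)\|^2\le\Lambda^2\big(\|y_k(t)\|^2+\|y_k(t+1)\|^2\big)+A_t(k,k+1)^2.$$

Put $a_k^2=\sum_{t=0}^T\|y_k(t)\|^2$, and sum the inequality over $t\equiv k$ with $0\le t<T$. The squared pivots total at most $\operatorname{off}(A_0)^2$. At most two terms of $a_{k+1}^2$ are left out, and each is at most $\operatorname{off}(A_0)^2$. Hence
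$$a_1=0,\qquad a_{k+1}^2\le\Lambda^2a_k^2+3\operatorname{off}(A_0)^2.$$
Since $\operatorname{off}$ is nonincreasing,
$$(T+1)\operatorname{off}(A_T)^2\le\sum_{k=1}^na_k^2\le\frac{3\Lambda^{2n}}{(\Lambda^2-1)^2}\operatorname{off}(A_0)^2\le\Lambda^{2n}\operatorname{off}(A_0)^2.$$
The same argument applies from any starting round. So every $\lceil4\Lambda^{2n}\rceil$ rounds halve $\operatorname{off}$, and $\Lambda^2=3+2\sqrt2$. ∎

**Proof of Theorem 2(b).** Use the ring with sites $0,\dots,m$, where $m=n-1$. Write the end gates as plain rotations. Let $U_t$ be the orthogonal matrix of round $t$, so that $A_{t+1}=U_tA_tU_t^T$. Put $s=\sin\phi$.

If (1) asks for an angle with $|\theta|>\phi$, the restricted step multiplies the pivot by
$$\frac{\sin(2|\theta|-2\phi)}{\sin2|\theta|}\le\cos2\phi.$$
So every step lowers $\operatorname{off}^2$ by at least $a_{ij}^2\sin^22\phi$, and the pivots tend to zero.

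Let $Z_t$ be $A_t$ with all entries $(k,k)$ and $(k,k\pm1)$ set to zero. Each removed off-diagonal entry is a pivot just before or just after its step. The diagonal only affects the gate blocks. Therefore
$$Z_{t+1}=U_tZ_tU_t^T+o(1),\qquad\operatorname{off}(Z_t)=\operatorname{off}(A_t)+o(1).$$

Choose $T_i\to\infty$ such that all the averages $T_i^{-1}\sum_{t<T_i}Z_t(j,k)^2$ converge. Call the limits $z_{jk}$. Since $\operatorname{off}(A_t)$ is monotone, it suffices to show that all $z_{jk}$ vanish. For $1\le k\le m$, define nonnegative numbers by
$$a_k^2=\sum_{1\le j<k}z_{jk},\qquad w_k^2=z_{0k},\qquad v_k^2=z_{1k}+z_{mk}.$$
Note that $a_1=w_1=0$.

Fix an interior gate $k$, a round $t\equiv k$, and a column $l\in\{k,k+1\}$. The end gate differs from the identity by at most $s$ off the diagonal and at most $s^2$ on it. This has two consequences for column $l$ of $U_tZ_t$.

- Its rows $1,\dots,k-1$ are an orthogonal image of the same part of $Z_t$, up to an error of norm at most $s|Z_t(0,l)|+s^2|Z_t(1,l)|$.
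- Its entry in row $0$ equals $Z_t(0,l)$, up to an error of at most $s\max(|Z_t(1,l)|,|Z_t(m,l)|)+s^2|Z_t(0,l)|$.

Apply (11) to columns $k,k+1$ in each case. Average over $t\equiv k$, use Minkowski's inequality, and pass to the limit. This gives
$$a_{k+1}\le\Lambda\Big(a_k+\sum_{l=k}^{k+1}(sw_l+s^2v_l)\Big),\qquad w_{k+1}\le\Lambda\Big(w_k+\sum_{l=k}^{k+1}(sv_l+s^2w_l)\Big).$$
Let $w=\max_kw_k$ and $v=(\sum_kv_k^2)^{1/2}$. Iterating and using Cauchy–Schwarz,
$$a_k\le2\Lambda^n(nsw+\sqrt n\,s^2v),\qquad w\le2\Lambda^n(\sqrt n\,sv+ns^2w).\tag{12}$$

We have $\sum_{k=1}^mz_{mk}=a_m^2$. Reflecting the ring by $k\mapsto n-k$ gives the same bound for $\sum_{k=1}^mz_{1k}$. Hence
$$v\le3\Lambda^n(nsw+\sqrt n\,s^2v).$$

For $\phi\le(\log n)/(5n)$ we have $\Lambda^n=O(n^{1/5})$ and $s\le(\log n)/n$. For large $n$, the $s^2$ terms in the bounds for $v$ and $w$ can be absorbed on the left. With an absolute constant $C$, this leaves
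$$v\le Cn^{1/5}(\log n)\,w,\qquad w\le Cn^{-3/10}(\log n)\,v.$$
The product of the two coefficients tends to zero, so $v=w=0$ for large $n$. By (12) all $a_k$ vanish too, and hence so do all $z_{jk}$. ∎
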